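\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\brank}{brank}
\DeclareMathOperator{\ord}{ord}

\title{Border Ranks of \hbox{Elementary Symmetric Polynomials}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that Lee's formula for the rank of the elementary symmetric polynomial of odd degree $d$ in $n$ variables also gives its border rank when $n\ge d^2$. This fails for large odd $d$ when $d+3\le n\le 1.3\,d$. For all $d$ and $n$, we determine the border rank up to an absolute constant factor.
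\end{abstract}

\section{Introduction}
The {\em rank} of a form $F\in\C[x_1,\dots,x_n]$ of degree $d$ is the smallest number of $d$-th powers of linear forms that add up to $F$. Its {\em border rank} $\brank(F)$ is the smallest $r$ for which $F$ is a limit of forms of rank at most $r$. Since $\brank(F)\le\rank(F)$, a lower bound for the border rank is a stronger statement than the same bound for the rank.

Let $\sigma_{d,n}$ be the elementary symmetric polynomial of degree $d$ in $n\ge d$ variables, and put
$$\rho(k,n)=\sum_{i=0}^k\binom ni .$$
For $I\subset[n]=\{1,\dots,n\}$, let $\delta_I\in\{\pm1\}^n$ have its minus signs at the positions in $I$, and let $L_I$ be the linear form with coefficient vector $\delta_I$. For $d=2k+1$, Lee \cite[Theorems 2.1 and 3.4]{Lee} found constants $c_I$ with
\begin{equation}\label{lee}
\sigma_{d,n}=\frac1{d!}\sum_{I\subset[n],\,|I|\le k}c_IL_I^d ,
\end{equation}
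and proved that $\rank(\sigma_{d,n})=\rho(k,n)$. Recently Han, Ju, Kim, Kim and Sim \cite{HJKKS} proved that $\rank(\sigma_{2k,n})=\rho(k,n)-\binom{n-1}{k-1}$. They also showed that in every degree the cactus rank and the tensor rank of $\sigma_{d,n}$ equal its rank.

These lower bounds use saturated apolar ideals, and saturation is not preserved in a limit. The part that does apply to the border rank is the catalecticant bound
\begin{equation}\label{cat}
\brank(\sigma_{d,n})\ge\binom n{\lfloor d/2\rfloor}.
\end{equation}
We strengthen Lee's theorem to
$$\brank(\sigma_{d,n})=\sum_{i=0}^{(d-1)/2}\binom ni\qquad\text{for $d$ odd and } n\ge d^2$$
(Theorem \ref{main}). One would like to remove the condition on $n$, but the resulting statement is false. For example,
$$\brank(\sigma_{17,20})\le 262144<263950=\rank(\sigma_{17,20}).$$
In general, the ratio of the rank to the border rank is
$$\min\Big\{n-d+1,\ \frac n{n-d+1}\Big\}$$
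up to an absolute constant factor (Theorem \ref{order}). In particular it can be of order $\sqrt n$.

Section 2 extends \eqref{lee} to a family of approximate decompositions, which are shorter than the rank when $d$ is close to $n$. Section 3 proves the exact formula. There we replace the limit ideal of border apolarity \cite{BB2} by a limit module, chosen by Langton's method of semistable reduction \cite{Langton}. Section 4 treats all $d$ and $n$, and ends with the cases in which the exact value remains open.

\section{An upper bound}
We write $y_i=\partial/\partial x_i$, so that $fL_I^d=d!\,f(\delta_I)$ for a form $f$ of degree $d$ in the $y_i$. The case $s=0$ of the next theorem is Lee's upper bound. The case $s=1$ is an instance of a construction used by Buczy\'nska and Buczy\'nski \cite{BB1}, in which one adds tangent vectors at linearly dependent points of the Veronese variety.

\begin{thm}\label{decomp}
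Let $k=\lfloor d/2\rfloor$, and let $s\ge0$ be an integer with $n\ge 2k+2^{s+1}+s-1$. Then
$$\brank(\sigma_{d,n})\le\rho(k+2^s-1,\,n-s).$$
\end{thm}

\begin{proof}
A directional derivative does not increase the border rank, and $(y_1+\dots+y_n)\sigma_{2k+1,n}=(n-2k)\sigma_{2k,n}$. So we may assume $d=2k+1$.

Put $J=2^s-1$, $D=d+2J$ and $N=n-s$. The hypothesis says that $N\ge D$. Name the variables $x_1,\dots,x_N,z_1,\dots,z_s$. Take the decomposition \eqref{lee} of $\sigma_{D,N}$, which has $\rho(k+J,N)$ terms, and define
$$\Delta(f)=\sum_Ic_If(\delta_I),\qquad f\in\C[y_1,\dots,y_N].$$
For a form $f$ of degree $D$ we have $\Delta(f)=f\sigma_{D,N}$. For a form $f$ of degree $D-2i$ with $i>0$, it follows that
\begin{equation}\label{vanish}
\Delta(f)=\Delta(y_1^{2i}f)=0 .
\end{equation}

Let $\ell=y_1+\dots+y_N$ and $w_I=\ell(\delta_I)$. For $\beta\in\mathbb Z_{\ge0}^s$ let $b(\beta)=\sum_i2^{i-1}\beta_i$. With a parameter $u\neq0$ and $t=u^{s+1}$, put
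\begin{align*}
\nu_I&=t^{-J}\sum_{\gamma\in\{0,1\}^s}\frac{(N-D)!}{(N-d+|\gamma|)!}\,u^{-|\gamma|}\,(tw_I^2)^{J-b(\gamma)},\\
G_u&=\frac1{d!}\sum_Ic_I\nu_I\Big(L_I+uw_I\sum_{i=1}^s(tw_I^2)^{2^{i-1}}z_i\Big)^d .
\end{align*}
We claim that $G_u\to\sigma_{d,n}$ as $u\to0$. For $|\alpha|+|\beta|=d$, the coefficient of $x^\alpha z^\beta$ in $G_u$ is
$$
\frac1{\alpha!\,\beta!}\sum_{\gamma}\frac{(N-D)!}{(N-d+|\gamma|)!}\,u^{|\beta|-|\gamma|}\,t^{b(\beta)-b(\gamma)}\,
\Delta\big(y^\alpha\ell^{\,D-|\alpha|+2b(\beta)-2b(\gamma)}\big).
$$
The terms with $b(\gamma)>b(\beta)$ vanish by \eqref{vanish}. Those with $b(\gamma)<b(\beta)$ tend to $0$, because $|\gamma|\le s$. If $b(\gamma)=b(\beta)$ and $\gamma\ne\beta$, then $|\beta|>|\gamma|$, because the binary expansion is the unique shortest expression of an integer as a sum of powers of $2$. These terms tend to $0$ as well.

Only the term $\gamma=\beta$ remains, and it occurs exactly when $z^\beta$ is square-free. Now $y^\alpha\ell^{D-|\alpha|}\sigma_{D,N}$ equals $(N-|\alpha|)!/(N-D)!$ if $x^\alpha$ is square-free, and $0$ otherwise. Since $N-|\alpha|=N-d+|\beta|$, the coefficient tends to $1$ if $x^\alpha z^\beta$ is square-free, and to $0$ otherwise.
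\end{proof}

Taking $d=17$, $n=20$ and $s=1$ gives the bound $\rho(9,19)=2^{18}$ stated in the introduction. The same choice of $s$ works on a whole range.

\begin{cor}\label{fail}
If $d$ is odd and sufficiently large, and $d+3\le n\le1.3\,d$, then
$$\brank(\sigma_{d,n})<\rank(\sigma_{d,n}).$$
\end{cor}

\begin{proof}
Let $d=2k+1$ and $N=n-1\le2.6k+0.3$. By Theorem \ref{decomp} with $s=1$, the rank exceeds the border rank by at least
$$\rho(k,N+1)-\rho(k+1,N)=\rho(k-1,N)-\binom N{k+1}.$$
For fixed $i$ and $k\to\infty$ we have, uniformly in $N$,
$$\binom N{k+1-i}\Big/\binom N{k+1}=\prod_{j=0}^{i-1}\frac{k+1-j}{N-k+j}\ge\Big(\frac58\Big)^i-o(1).$$
Since $\sum_{i\ge2}(5/8)^i=25/24>1$, the difference is positive for large $k$.
\end{proof}

By \cite{HJKKS}, the border rank of these forms is smaller even than their cactus rank. So they are wild in the sense of \cite{BB1}.

\section{A lower bound}
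In this section $d=2k+1\ge3$ and $n\ge d^2$. We write $F=\sigma_{d,n}$, $\rho=\rho(k,n)$ and
$$\tau=\frac{n+k+1}{k+2}+2 .$$
The assumption on $n$ is used through the inequalities
\begin{equation}\label{num}
n\ge8k+1,\qquad\tau\ge2k+2,\qquad\frac{n-k+1}k\ge\tau+3 .
\end{equation}
The last one is equivalent to $2n\ge7k^2+12k-2=2d^2-(k-2)^2$.

Let $S=\C[y_1,\dots,y_n]$, and let $F^\perp\subset S$ be the annihilator of $F$. Leading monomials refer to the lexicographic order with $y_1>\dots>y_n$. By \cite[Corollary 3.3]{Lee}, which holds for degrees of either parity,
\begin{equation}\label{hilb}
\dim(S/\sigma_{d,n}^\perp)_j=\binom n{\min\{j,d-j\}}\qquad(0\le j\le d).
\end{equation}

Let $\fa\subset S$ be the homogeneous ideal of the points $[\delta_I]$ with $|I|\le k$. Put $A=S/\fa$ and $h_j=\dim A_j$, so that $h_j=0$ for $j<0$. Also put
$$q=y_n^2,\qquad\ell=y_1+\dots+y_n,\qquad\fc=(y_1^2-y_n^2,\dots,y_{n-1}^2-y_n^2).$$
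Both $y_n$ and $q$ are nonzerodivisors on $A$. The use of a nonzerodivisor lying in $F^\perp$ goes back to Ranestad and Schreyer \cite{RS}, and is also the basis of \cite{HJKKS}.

Let $V_j$ be the span of the products $\prod_{i=1}^j(y_{a_i}-y_{b_i})$ with $2j$ distinct indices. We recall the Lefschetz decomposition of $B=S/(y_1^2,\dots,y_n^2)$; see \cite[Chapter 9]{HMMNWW}. For $2j\le n$, the space $V_j$ is an irreducible representation of the symmetric group $\mathfrak S_n$ of dimension $\binom nj-\binom n{j-1}$, and
\begin{equation}\label{lef}
B_j=\bigoplus_{i=0}^j\ell^{j-i}V_i,\qquad\ell^{j-i}V_i\cong V_i .
\end{equation}

The proof compares two rates of growth. Ideals of $A$ grow by a factor of at least $\tau+3$ up to degree $k$. Quotients of $\fa$ grow by a factor of at most $\tau$ from degree $k+1$ to degree $k+2$. These facts are contained in the first two lemmas.

\begin{lemma}\label{ring}
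The following statements hold.
\begin{enumerate}[\rm(a)]
\item In degrees at most $k+2$ we have $\fa=\fc+(V_{k+1})$ and $F^\perp=\fa+(q)$.
\item $h_{k+1}+h_{k-2}=h_{k+2}+h_{k-3}=\rho$.
\item If $j<k$ and $U\subset A_j$ is a subspace, then $\dim S_1U\ge(\tau+3)\dim U$.
\item Multiplication by $\ell$ is injective on $(A/y_nA)_{k-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At a point with at most $k$ minus signs, one of any $k+1$ disjoint differences vanishes. Hence $\fc+(V_{k+1})\subset\fa$. By \eqref{lee} we also have $\fa+(q)\subset F^\perp$. Note that $B=S/(\fc+(q))$.

The ideal of $B$ generated by $V_{k+1}$ contains $V_{k+2}$ and $\ell V_{k+1}$. It contains $\ell^2V_k$ too. Indeed, let $f=\prod_{i=1}^k(y_{a_i}-y_{b_i})$. In $B$ we have $(y_{a_i}+y_{b_i})f=0$, and therefore
$$\ell^2f=2\sum_{a<b}y_ay_bf=2\sum_{a<b}y_b(y_a-y_b)f,$$
where $a$ and $b$ run over the indices not occurring in $f$. By \eqref{lef}, the dimension of $(B/(V_{k+1}))_j$ is thus at most the number in \eqref{hilb} for $j\le k+2$. So $F^\perp=\fc+(V_{k+1})+(q)$ in these degrees.

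Now write $f\in\fa_j$, $j\le k+2$, as $f_0+qg$ with $f_0\in\fc+(V_{k+1})$. Then $g\in\fa_{j-2}$, and induction on $j$ gives $f\in\fc+(V_{k+1})$.

(b) By (a), the difference $h_j-h_{j-2}$ is given by \eqref{hilb} for $0\le j\le k+2$. In either sum, each of $\binom n0,\dots,\binom nk$ therefore occurs exactly once.

(c) In degrees at most $k$ we have $A=S/\fc$. A basis is given by the standard monomials, those outside the initial ideal $\mathrm{in}(\fc)=(y_1^2,\dots,y_{n-1}^2)$. In this basis $U$ has $\dim U$ leading monomials. Each has at least $n-k+1$ standard multiples of degree $j+1$, and these are leading monomials of $S_1U$. A monomial of degree $j+1$ has at most $k$ divisors of degree $j$. Now use \eqref{num}.

(d) In degrees at most $k$, the ring $A/y_nA$ is the analogue of $B$ in $n-1$ variables. So the claim follows from \eqref{lef}.
\end{proof}

\begin{lemma}\label{slow}
For every subspace $U\subset\fa_{k+1}$ we have
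$$\dim(\fa_{k+2}/S_1U)\le\tau\dim(\fa_{k+1}/U).$$
\end{lemma}

\begin{proof}
It suffices to treat one subspace minimizing $\phi(U)=\dim S_1U-\tau\dim U$. Since
$$\phi(U+U')+\phi(U\cap U')\le\phi(U)+\phi(U'),$$
a sum of minimizers is a minimizer. Let $U$ be the largest one. It is $\mathfrak S_n$-invariant, so either $U\cap V_{k+1}=0$ or $V_{k+1}\subset U$. Put $p=\dim(\fa_{k+1}/U)$.

Suppose first that $U\cap V_{k+1}=0$. Then $p\ge\dim V_{k+1}=\frac{n-2k-1}{k+1}\binom nk$. We use the weak form of Macaulay's bound
$$(k+2)\dim(S_{k+2}/S_1U)\le(n+k+1)\dim(S_{k+1}/U).$$
To see it, count the pairs of monomials $(\mu,y_i\mu)$ with $\deg\mu=k+1$ such that $y_i\mu$ is not a leading monomial of $S_1U$. Weight each pair by the exponent of $y_i$ in $y_i\mu$. Each second entry has total weight $k+2$. Each first entry has total weight at most $n+k+1$, and is not a leading monomial of $U$.

As $h_{k+1}\le h_{k+2}\le\rho$, we obtain
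$$\dim(\fa_{k+2}/S_1U)\le\frac{n+k+1}{k+2}(p+h_{k+1})-h_{k+2}\le(\tau-2)p+\frac{n-1}{k+2}\,\rho .$$
From $n\ge8k+1$ we get $\rho\le\frac76\binom nk$ and $n-1\le\frac43(n-2k-1)$. So the last term is at most $\frac{14}9p\le 2p$.

Now suppose that $V_{k+1}\subset U$. Put $U'=U\cap\fc$ and $U''=S_1U\cap\fc$. Let $\mathcal N'$ and $\mathcal N''$ consist of the monomials of $\mathrm{in}(\fc)$, of degrees $k+1$ and $k+2$ respectively, that are not leading monomials of $U'$ and $U''$ respectively. By Lemma \ref{ring}(a),
$$|\mathcal N'|=p,\qquad|\mathcal N''|=\dim(\fa_{k+2}/S_1U).$$

Write a monomial of $\mathcal N''$ as $\mu=y_a^2y_{a_1}\cdots y_{a_k}$ with $a<n$. Assume that $a,a_1,\dots,a_k$ are distinct and that all $a_j<n-k-1$. Choose distinct $b_1,\dots,b_k$ in $\{n-k-1,\dots,n-1\}\setminus\{a\}$. Then $\mu$ is the leading monomial of
$$(y_a+y_n)(y_a-y_n)\prod_{j=1}^k(y_{a_j}-y_{b_j})\in U'',$$
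a contradiction. So some $i\in\{a_1,\dots,a_k\}$ satisfies $i\ge n-k-1$ or $y_i^2\mid\mu$.

The monomial $\mu'=\mu/y_i$ lies in $\mathcal N'$, because $y_a^2\mid\mu'$ and $S_1U'\subset U''$. Given $\mu'$, there are $k+2$ indices $i\ge n-k-1$, and at most $k$ indices with $y_i\mid\mu'$. Hence $|\mathcal N''|\le(2k+2)p\le\tau p$.
\end{proof}

Next we attach a module to an approximate decomposition. Let $M=M_0\oplus\dots\oplus M_d$ be a graded $S$-module. Its dual $M^*$ is the graded $S$-module with $(M^*)_j=(M_{d-j})^*$. For $e\in M_0$ and $e^*\in(M^*)_0$, let
$$K\subset M,\qquad K'\subset M^*$$
be the submodules orthogonal to $Se^*$ and to $Se$ respectively. The following lemma holds for any nonzero form of degree $2k+1\ge3$. Its proof adapts the elementary modifications of \cite{Langton}.

\begin{lemma}\label{lattice}
Let $r=\brank(F)$. There are $M$, $e$ and $e^*$ as above such that
\begin{enumerate}[\rm(i)]
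\item $\dim M_j=r$ for $0\le j\le d$,
\item $\langle e^*,fe\rangle=fF$ for all $f\in S_d$,
\item $\dim S_1U\ge\dim U$ for every subspace $U$ of $K_{k-1}$ or of $K'_{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O=\C[[t]]$. By the usual description of border rank through curves (see \cite[Section 20.6]{BCS}), there are nonzero linear forms $L_1,\dots,L_r$ over $\C((t))$ with
$$\frac1{d!}\sum_{i=1}^rL_i^d\in F+tO[x_1,\dots,x_n].$$
Let $y_j$ act on $\C((t))^r$ as the diagonal matrix with entries $y_jL_1,\dots,y_jL_r$. This action of $S$ is self-adjoint for the standard bilinear form, and a general $\lambda\in S_1$ acts invertibly. With $\mathbf 1=(1,\dots,1)$, we have $\langle\mathbf 1,f\mathbf 1\rangle\in fF+tO$ for $f\in S_d$.

A {\em lattice} is a free $O$-submodule $\Lambda\subset\C((t))^r$ of rank $r$. Its dual is $\Lambda^\vee=\{w:\langle w,\Lambda\rangle\subset O\}$. Let $v(\Lambda)$ be minus the order in $t$ of the determinant of a basis. Then $v(\Lambda^\vee)=-v(\Lambda)$, and $v(\Lambda')-v(\Lambda)=\dim_\C\Lambda'/\Lambda$ whenever $\Lambda\subset\Lambda'$.

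Call a sequence of lattices $\Lambda_0,\dots,\Lambda_d$ {\em admissible} if
$$S_1\Lambda_j\subset\Lambda_{j+1}\ \ (j<d),\qquad\mathbf 1\in\Lambda_0,\qquad\mathbf 1\in\Lambda_d^\vee .$$
For instance, $\Lambda_j=S_j(O\mathbf 1+t^NO^r)$ is admissible for large $N$. For any admissible sequence we have $v(\Lambda_{j+1})-v(\Lambda_j)\ge-\ord_t\det\lambda$. So we can choose one that minimizes the integer
$$\Theta=\big(v(\Lambda_{k+2})-v(\Lambda_{k+1})\big)+\big(v(\Lambda_k)-v(\Lambda_{k-1})\big).$$

Put $M_j=\Lambda_j/t\Lambda_j$. The sequence $(\Lambda_{d-j}^\vee)_j$ is admissible, has the same value of $\Theta$, and reduces to $M^*$ modulo $t$. Let $e$ and $e^*$ be the two classes of $\mathbf 1$. Then (i) and (ii) hold, and by symmetry it suffices to prove (iii) for $K$.

If it fails, choose $U\subset K_{k-1}$ of least dimension with $\dim S_1U<\dim U$. By minimality,
$$\dim(S_1U/S_1U')\le\dim(U/U')\qquad\text{for every subspace }U'\subset U.$$
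List the quadratic monomials as $g_1,g_2,\dots$, and put $U_i=\{u\in U:g_iu\in\sum_{j<i}g_jU\}$. Filtering $S_2U=\sum_ig_iU$ and $S_3U=\sum_ig_iS_1U$ by partial sums gives
$$\dim S_3U\le\sum_i\dim(S_1U/S_1U_i)\le\sum_i\dim(U/U_i)=\dim S_2U .$$

Let $\widetilde\Lambda_j\subset\Lambda_j$ be the preimage of $(SU)_j\subset M_j$, and put $\Lambda_j'=t^{-1}\widetilde\Lambda_j\supset\Lambda_j$. The new sequence is admissible, since $SU$ is a submodule and $e^*$ vanishes on $(SU)_d$. We have $v(\Lambda_j')=v(\Lambda_j)+\dim(SU)_j$. So $\Theta$ changes by
$$(\dim S_3U-\dim S_2U)+(\dim S_1U-\dim U)<0,$$
a contradiction.
\end{proof}

\begin{lemma}\label{count}
If $M$, $e$ and $e^*$ satisfy {\rm(ii)} and {\rm(iii)} for $F=\sigma_{d,n}$, then
$$\tau\,(\dim S_{k+1}e+\dim K_k)-(\dim S_{k+2}e+\dim K_{k-1})\ge(\tau-1)\rho .$$
\end{lemma}

\begin{proof}
Put $P=\fa e$ and $X=(\fa+(q))e$. By (ii) we have $P\subset X\subset K$. Consider the homogeneous ideal
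$$Y=\{f\in A:qfe\in P\}$$
of $A$, and let $\eta=\dim Y_{k-1}$. The map $f\mapsto qfe$ identifies $A_{j-2}/Y_{j-2}$ with $X_j/P_j$. We shall prove
\begin{align}
\tau\dim S_{k+1}e-\dim S_{k+2}e&\ge\tau h_{k+1}-h_{k+2}+3\eta,\label{top}\\
\tau\dim K_k-\dim K_{k-1}&\ge\tau h_{k-2}-h_{k-3}-3\eta.\label{bottom}
\end{align}
Their sum is the assertion, by Lemma \ref{ring}(b).

Let $j\le k+2$. By (ii), a form of degree $j$ that kills $e$ lies in $F^\perp$, hence in $\fa+(q)$. So the kernel of $A_j\to S_je/P_j$ is $qY_{j-2}$, and
$$\dim S_je=h_j-\dim Y_{j-2}+\dim P_j .$$
Lemma \ref{slow}, applied to the kernel of $\fa_{k+1}\to P_{k+1}$, gives $\dim P_{k+2}\le\tau\dim P_{k+1}$. Lemma \ref{ring}(c) gives $\dim Y_k\ge(\tau+3)\eta$. This proves \eqref{top}.

For \eqref{bottom}, put $\kappa=\dim(K_k/X_k)+\dim P_k$, so that
\begin{equation}\label{Kk}
\dim K_k=h_{k-2}-\dim Y_{k-2}+\kappa .
\end{equation}
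We bound $\dim K_{k-1}$ through the kernel and the image of multiplication by $y_n$.

Let $N_j$ be the kernel of $y_n$ on $K_j$. Since $S_1N_{k-1}\subset N_k$, property (iii) gives $\dim N_{k-1}\le\dim N_k$. The kernel of $y_n$ on $A_{k-2}/Y_{k-2}$ has dimension at most $\eta$, because $y_n$ is a nonzerodivisor on $A$. The filtration $P_k\subset X_k\subset K_k$ therefore yields
$$\dim N_{k-1}\le\dim N_k\le\kappa+\eta .$$

Next, the subspace $K^\circ=\{w\in K_{k-1}:y_nw,\ \ell w\in X_k\}$ has codimension at most $2\dim(K_k/X_k)$ in $K_{k-1}$. For $w\in K^\circ$, choose $f,g\in A_{k-2}$ with $y_nw\equiv qfe$ and $\ell w\equiv qge$ modulo $P$. Then $\ell f-y_ng\in Y_{k-1}$, so $f$ belongs to
$$W=\{f\in A_{k-2}:\ell f\in y_nA_{k-2}+Y_{k-1}\}.$$
Thus $\dim y_nK^\circ\le\dim P_k+\dim W$. By Lemma \ref{ring}(d) we have $\dim W\le h_{k-3}+\eta$. It follows that
$$\dim y_nK_{k-1}\le h_{k-3}+2\kappa+\eta .$$

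Altogether $\dim K_{k-1}\le h_{k-3}+3\kappa+2\eta$. Now \eqref{bottom} follows from \eqref{Kk}, since $\tau\ge3$ and, by Lemma \ref{ring}(c), $\tau\dim Y_{k-2}\le\eta$.
\end{proof}

\begin{thm}\label{main}
If $d$ is odd and $n\ge d^2$, then
$$\brank(\sigma_{d,n})=\sum_{i=0}^{(d-1)/2}\binom ni .$$
\end{thm}

\begin{proof}
The case $d=1$ is trivial, so let $d\ge3$ and $r=\brank(\sigma_{d,n})$. By \eqref{lee} we have $r\le\rho$. Take $M$, $e$ and $e^*$ from Lemma \ref{lattice}. Apply Lemma \ref{count} to $(M,e,e^*)$ and to $(M^*,e^*,e)$, and add the two inequalities. By (i),
$$\dim K_j+\dim S_{d-j}e^*=\dim K'_j+\dim S_{d-j}e=r\qquad(0\le j\le d).$$
So the sum reads $2(\tau-1)r\ge2(\tau-1)\rho$.
\end{proof}

\section{Arbitrary degree}
We now drop the assumptions on $d$ and $n$. When $n-d$ is small, the bound \eqref{cat} is not of the right order. We improve it by a vector bundle flattening in the sense of Landsberg and Ottaviani \cite{LO}, using a bundle constructed by Eisenbud and Schreyer \cite[Section 6]{ES}. The case $j=0$ below is the bound $2^{d-1}$ for a square-free monomial, which Oeding \cite{Oeding} approached through Young flattenings. We need it only as a tool, and include a proof.

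\begin{lemma}\label{flat}
For $0\le2j<d\le n$ we have
$$\brank(\sigma_{d,n})\ge2^{d-2j-1}\binom{n-d+2j}j .$$
\end{lemma}

\begin{proof}
Suppose that a matrix with entries in $S_d$ has rank at most $c$ at every point of $\C^n$. Applied entrywise to a form $G$ of degree $d$, it gives a scalar matrix of rank at most $c\cdot\brank(G)$, by subadditivity and semicontinuity of matrix rank.

Let $s=d-2j$ and $c=(s-1)!$. We first find a matrix $\Phi$ of forms of degree $s$ in $y_1,\dots,y_s$, of rank at most $c$ at every point, such that $\Phi$ applied to $x_1\cdots x_s$ has rank $2^{s-1}c$. For $s=1$ take $\Phi=(y_1)$.

For $s\ge2$, multiplication of binary linear forms gives a finite flat map $\pi:(\mathbb P^1)^{s-1}\to\mathbb P^{s-1}$ of degree $c$, with $\pi^*\cO(1)=\cO(1,\dots,1)$. The bundle $E=\pi_*\cO(1,3,\dots,2s-3)$ has rank $c$. By the K\"unneth formula, $\dim H^0(E)=2^{s-1}c$, and $E(-2i)$ has no cohomology for $1\le i\le s-1$.

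The Koszul complex of $y_1^2,\dots,y_s^2$,
$$0\to\cO(-2s)\to\cO(-2s+2)^s\to\dots\to\cO(-2)^s\to\cO\to0,$$
defines a class $\xi\in H^{s-1}(\cO(-2s))$. The first map of the complex kills this class, so $y_i^2\xi=0$ for all $i$. Under Serre duality, $\xi$ is therefore a multiple of the functional $f\mapsto f\cdot(x_1\cdots x_s)$ on forms of degree $s$. Tensoring the complex with $E$ shows that multiplication by $\xi$ is an isomorphism
$$H^0(E)\longrightarrow H^{s-1}(E(-2s))=H^0(E^\vee(s))^* .$$
So we can take for $\Phi$ the matrix of the pairing $H^0(E)\times H^0(E^\vee(s))\to H^0(\cO(s))$. At each point this pairing factors through a fiber of $E$.

Let $\Psi=(\mu\mu')$, where $\mu$ and $\mu'$ run over the monomials of degree $j$ in $y_{s+1},\dots,y_n$. The Kronecker product $\Phi\otimes\Psi$ has rank at most $c$ at every point. When it is applied to $\sigma_{d,n}$, only the part $x_1\cdots x_s\,\sigma_{2j,n-s}(x_{s+1},\dots,x_n)$ contributes. By \eqref{hilb}, the result has rank $2^{s-1}c\binom{n-s}j$.
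\end{proof}

Together with \eqref{cat}, this shows that Theorem \ref{decomp} is optimal up to a constant factor.

\begin{thm}\label{order}
Let $2\le d\le n$, and put $k=\lfloor d/2\rfloor$, $m=n-d$ and $g=\min\{m+1,\frac n{m+1}\}$. Then
$$\frac{\rho(k,n)}{4g}\le\brank(\sigma_{d,n})\le\frac{40\,\rho(k,n)}g .$$
\end{thm}

\begin{proof}
Write $\rho=\rho(k,n)$. We begin with the lower bound. Comparison with a geometric series gives
$$\rho\le\frac{n-k+1}{n-2k+1}\binom nk\le\frac n{m+1}\binom nk .$$
If $n\le3(m+1)^2$, the right side is at most $3g\binom nk$, and \eqref{cat} suffices.

Otherwise $g=m+1$, and $j=(m+1)^2$ satisfies $2j<d$. We have
$$\binom{2j+m}j=\binom{2j}j\prod_{i=1}^m\frac{2j+i}{j+i}\ge\frac{4^j}{2\sqrt j}\cdot2^m\Big(1-\sum_{i=1}^m\frac i{2j}\Big)\ge\frac{3\cdot2^{2j+m}}{8g}.$$
Lemma \ref{flat} gives $\brank(\sigma_{d,n})\ge3\cdot2^n/(16g)$. This is enough, because $k\le n/2$ implies $\rho\le\frac34\cdot2^n$.

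For the upper bound we may assume $g>40$, since $\rank(\sigma_{d,n})\le\rho$. Then $m+1<n/40$. Put $h=\lfloor g/4\rfloor$, so that $4h\le m+1$ and $4h(m+1)\le n$. For $k-h<j<n$ we have $n-2j-1\le\frac32(m+1)$ and $j+1\ge\frac38n$. Therefore
$$\binom n{j+1}\Big/\binom nj=1+\frac{n-2j-1}{j+1}\le1+\frac{4(m+1)}n\le1+\frac1h .$$
It follows that $\binom n{k+i}\le3\binom n{k+i-h}$ for $1\le i\le h$, and so $\rho(k+h,n)\le4\rho$.

Let $s$ be the largest integer with $2^s+s-1\le h$. Then
$$\tfrac52\cdot2^s\ge2^{s+1}+s\ge h+1>g/4,$$
so $2^s>g/10$. Also $2^{s+1}+s-1\le2h+1\le m\le n-2k$, so Theorem \ref{decomp} applies. Finally, adjoining an arbitrary subset of the last $s$ indices to a subset of $[n-s]$ shows that
$$2^s\rho(k+2^s-1,n-s)\le\rho(k+h,n)\le4\rho .$$
Hence $\brank(\sigma_{d,n})\le4\rho/2^s\le40\rho/g$.
\end{proof}

By \cite{Lee,HJKKS}, the rank of $\sigma_{d,n}$ lies between $\rho(k,n)/2$ and $\rho(k,n)$. So the ratio of rank to border rank lies between $g/80$ and $4g$.

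We have not determined the exact border rank for even $d\ge4$ with $n>d$, or for odd $d$ with $d<n<d^2$. In particular, for large odd $d$, Corollary \ref{fail} and Theorem \ref{main} only show that the least $n$ from which Lee's formula always gives the border rank lies between $1.3\,d$ and $d^2$. The argument of Section 3 needs the growth rate $(n-k+1)/k$ of Lemma \ref{ring} to exceed the growth rate $(n+k+1)/(k+2)$ of the polynomial ring. This already forces $n\ge k^2$, so a subquadratic threshold would need a further idea.

\end{document}
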